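\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\overline{\mathcal{M}}_{g,1}}
\DeclareMathOperator{\irr}{irr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Puiseux coefficients and the covering gonality of the moduli space of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

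\begin{abstract}
We give upper bounds for measures of irrationality of moduli spaces of curves. For $g\geq 22$, we show that two general points of $M_g$ lie on an irreducible curve of gonality less than $(8g)^{2g}$ and of genus less than $(10g)^{2g}$, and that the degree of irrationality of $M_{g,1}$ is less than $(8g)^{2g}$. The classical bound, a Hurwitz number, is of size $g^{5g}e^{O(g)}$. We use as coordinates the first Puiseux coefficients of a plane model at infinity, and count the curves with given coordinates by means of the positivity of the Hodge bundle.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of the problem}
The \emph{degree of irrationality} $\irr(X)$ of a variety $X$ is the least degree of a dominant rational map $X\dashrightarrow\pp^{\dim X}$. The \emph{covering gonality} of $X$ is the least gonality of an irreducible curve through a general point. The \emph{connecting gonality} is defined in the same way with two general points, and the \emph{covering genus} with the geometric genus in place of the gonality.

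For $g\geq 22$, the moduli space $M_g$ is of general type \cite{HM,EH,FJP}, so no rational curve passes through its general point. How complicated must a curve through a general point be? Donagi proposed the problem of bounding the measures of irrationality of $M_g$; see \cite[Problem 4.4]{BDELU} and the introduction of \cite{ABL}. The covering genus is the subject of the recent preprint \cite{CG}.

The standard source of upper bounds is a Hurwitz space. A general curve of genus $g$ is a cover of $\pp^1$ of degree $g+1$, totally ramified over $\infty$ and simply branched over $3g$ further points. By \cite[Theorem 3.1]{GJV}, the number of covers with given branch points is
\begin{equation}\label{hurwitz}
h(g)=\frac{(3g)!\,(g+1)^{3g-1}}{(g+1)!}\;[z^{2g}]\left(\frac{\sinh(z/2)}{z/2}\right)^{g}=g^{5g}e^{O(g)}.
\end{equation}
Moving the branch divisor in a pencil shows that the covering gonality of $M_g$ is at most $h(g)$. We know of no published bound with an exponent smaller than $5g$. In this paper we lower the exponent to $2g$.

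\begin{definition}
For $g\geq 2$, set
\[
D(g):=\frac{(3g+5)^{6g+3}}{(3g+4)!\;24^g\,g!},\qquad G(g):=(7g+3)(6g+4)D(g)+1.
\]
\end{definition}

For $g\geq 22$, we have $D(g)<(8g)^{2g}$ and $G(g)<(10g)^{2g}$; see Section \ref{estimates}.

\begin{thm}\label{main}
Let $g\geq 2$.
\begin{enumerate}
\item Two general points of $M_g$ lie on an irreducible curve of gonality at most $D(g)$ and of geometric genus at most $G(g)$. In particular, the covering and connecting gonalities of $M_g$ are at most $D(g)$, and its covering genus is at most $G(g)$.
\item $\irr(M_{g,1})\leq D(g)$.
\end{enumerate}
\end{thm}

This is not a complete answer to Donagi's problem. We prove no matching lower bound, and our bound on the degree of irrationality concerns $M_{g,1}$ and not $M_g$.

\subsection{Notations and conventions}
We work over $\cc$. We fix $g\geq 2$ and put
\[
k:=g+1,\qquad \ell:=3k+2=3g+5,\qquad n:=3g-2+\ell=6g+3.
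\]
On the stack $\cM$ of stable pointed curves, $\EE$ is the Hodge bundle, $\lambda=c_1(\EE)$, $\psi$ is the cotangent line at the marked point, and $\delta$ is the boundary. Intersection numbers on Deligne--Mumford stacks are those of \cite{Vis}. A vector bundle is \emph{nef} if every line bundle quotient of its pullback to a smooth complete curve has non-negative degree.

We use the following standard facts; see \cite[Chapters XIII and XIV]{ACG}. The canonical class of $\cM$ is $13\lambda-2\delta+\psi$, and the bundles $\psi$ and $\EE$ are nef. (For $\EE$ and a family with smooth general fiber, this is Fujita's theorem \cite{Fuj}. For a family in the boundary, $\EE$ becomes after a finite base change an extension of a trivial bundle by the Hodge bundles of the normalized components.) Finally, by the Witten--Kontsevich theorem \cite{Wit,Kon},
\begin{equation}\label{WK}
\int_{\cM}\psi^{3g-2}=\frac{1}{24^g\,g!}.
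\end{equation}

\subsection{Puiseux coefficients}
Let $V$ be the moduli space of triples $(C,p,v)$, where $C$ is a smooth curve of genus $g$, the point $p\in C$ is not a Weierstrass point, and $v$ is a non-zero tangent vector at $p$. Such triples have no automorphisms, so $V$ is a fine moduli space. It is smooth and irreducible of dimension $3g-1$.

We will see in Lemma \ref{normal form} that a triple determines a local parameter $\tau$ at $p$ and two functions, regular away from $p$, of the form
\begin{equation}\label{expansion}
f=\tau^{-k},\qquad y=\tau^{-k-1}+\sum_{j\geq -g}c_j\tau^j,\qquad c_{-1}=c_0=c_k=0.
\end{equation}
Thus the $c_j$ are the Puiseux coefficients at infinity of the plane model of $C$ given by $(f,y)$.

\begin{definition}
Let $I:=\{j: -g\leq j\leq 2g+1\}\smallsetminus\{-1,0,k\}$, a set with $3g-1$ elements. The \emph{Puiseux map} is
\[
\Phi:=(c_j)_{j\in I}\colon V\longrightarrow\bA^{3g-1}.
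\]
\end{definition}

Theorem \ref{main} follows from the next result.

\begin{thm}\label{fibers}
Every fiber of $\Phi$ is finite and has at most $D(g)$ points. The preimage of a general line is an irreducible curve of geometric genus at most $G(g)$.
\end{thm}

Here is the origin of the exponent. A fiber of $\Phi$ is cut out in a bundle of $\ell$-jets over $\cM$ by equations of weight $\ell$, which are linear in a holomorphic differential. Since $\EE$ is nef, a B\'ezout inequality applies as if $\EE$ were trivial. The $\ell$ jet coordinates have weights $1,\dots,\ell$, and contribute only about $\ell^\ell/\ell!=e^{O(g)}$. The base contributes $\ell^{3g-2}\int\psi^{3g-2}=g^{2g}e^{O(g)}$.

Several ingredients have been used before. Polishchuk \cite{Pol} used Laurent coefficients with respect to a canonical parameter to map the non-Weierstrass locus to a weighted projective stack. Pandharipande \cite{Pan} used powers of $\psi$ as a substitute for moving curves in bounding slopes of divisors. The weighted jet bundles are those of Green and Griffiths \cite{GG}, and their volume is computed as in \cite{Dem}. The B\'ezout inequality is a form of the one in \cite{CEL}.

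\subsection{Structure of the paper}
Section \ref{intersection} contains two inequalities, for the degree and the genus of components of zero loci. In Section \ref{puiseux}, we construct $\Phi$, show that its fibers are finite, and describe them by residue conditions. In Section \ref{jets}, we compactify the space of jets. The theorems are proved in Section \ref{calculation}. The last section gives numerical estimates and an arithmetic application.

\section{Two inequalities from intersection theory}\label{intersection}

In this section, $X$ is a smooth, proper, irreducible Deligne--Mumford stack of dimension $m$. We are given a nef line bundle $A$, a nef vector bundle $F$ of any rank, and a non-zero morphism $\sigma\colon F\to A$. The zero scheme $Z$ of $\sigma$ is defined by $\sigma(F)=\mathcal I_Z\otimes A$. It may have components of excess dimension.

\subsection{Degrees of components}

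\begin{lemma}[cf.\ \cite{CEL}]\label{bezout}
We have
\[
\sum_W A^{\dim W}\cdot W\leq A^m,
\]
where $W$ runs over the irreducible components of $Z$, taken with their reduced structure.
\end{lemma}

\begin{proof}
Let $X'\to X$ be the blow-up of $\mathcal I_Z$, with exceptional Cartier divisor $E$. The line bundle $B:=A(-E)$ is a quotient of the pullback of $F$, so it is nef. A product of nef classes is non-negative on every effective cycle of the right dimension. This is Kleiman's theorem, applied on a projective variety that maps generically finitely onto the given component of the cycle. Hence
\[
A^m\geq A^m-B^m=\sum_{i=0}^{m-1}A^iB^{m-1-i}\cdot E,
\]
and every component of $E$ contributes non-negatively to every summand.

For a component $W$ of dimension $i$, choose a component $E_W$ of $E$ that maps onto $W$. Since $A^{i+1}$ is numerically trivial on $E_W$,
\[
A^iB^{m-1-i}\cdot E_W=A^i(-E)^{m-1-i}\cdot E_W=e\,(A^i\cdot W),
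\]
where $e$ is the degree of $\cO(-E)$ on a general fiber of $E_W\to W$. The blow-up is representable and $\cO(-E)$ is relatively ample, so $e$ is a positive integer. Different $W$ give different $E_W$, and the lemma follows.
\end{proof}

\subsection{The genus of a one-dimensional component}

\begin{lemma}\label{adjunction}
Let $\Gamma$ be a one-dimensional component of $Z$ with trivial generic stabilizer, and suppose that $Z$ is reduced at the generic point of $\Gamma$. Then the geometric genus $q$ of $\Gamma$ satisfies
\[
2q-2\leq\bigl(K_X+(m-1)A\bigr)\cdot\Gamma.
\]
\end{lemma}

\begin{proof}
As $\sigma$ vanishes on $\Gamma$, its derivative is a well-defined map $F|_\Gamma\to(\Omega_X\otimes A)|_\Gamma$. It has generic rank $m-1$ by hypothesis. Its exterior power is a non-zero map
\[
\textstyle\bigwedge^{m-1}F|_\Gamma\longrightarrow\bigl(T_X\otimes K_X\otimes A^{m-1}\bigr)|_\Gamma.
\]
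In an \'etale chart with coordinates, the image is spanned by the derivations
\[
h\longmapsto\operatorname{Jac}(h,h_1,\dots,h_{m-1}),\qquad h_1,\dots,h_{m-1}\in\mathcal I_Z.
\]
These preserve $\mathcal I_\Gamma$, because the differentials of $m$ elements of $\mathcal I_\Gamma$ are linearly dependent along $\Gamma$. They therefore induce derivations of $\cO_\Gamma$.

In characteristic zero, derivations extend to the normalization \cite{Sei}. So on the normalization $\Gamma^\nu$ we obtain a non-zero map from the nef bundle $\bigwedge^{m-1}F$ to the line bundle $T_{\Gamma^\nu}\otimes K_X\otimes A^{m-1}$. This line bundle must have non-negative degree. Finally, $\Gamma^\nu$ is a smooth orbifold curve, so $\deg T_{\Gamma^\nu}\leq 2-2q$.
\end{proof}

\section{Geometry of the Puiseux map}\label{puiseux}

To keep track of scheme structures, we allow $(C,p)$ to be a family over a local Artinian $\cc$-algebra $S$. We assume that the closed fiber is smooth and that its marked point is not a Weierstrass point. Let $R:=H^0(C\smallsetminus p,\cO_C)$. A formal parameter $t$ along $p$ embeds $R$ in $S((t))$. The vanishing of $H^1(\cO_C(gp))$, base change and Serre duality give the following.
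\begin{enumerate}
\item[(R1)] An element of $R$ with a pole of order at most $g$ lies in $S$. Hence an element of $R+S[[t]]$ with a pole of order at most $g$ lies in $S[[t]]$.
\item[(R2)] For each $j>g$, the ring $R$ contains an element with leading term $t^{-j}$.
\item[(R3)] A series $P\in S((t))$ lies in $R+S[[t]]$ if and only if $\Res_p(P\omega)=0$ for all $\omega\in H^0(\omega_{C/S})$.
\end{enumerate}

\subsection{The normal form}

\begin{lemma}\label{normal form}
Given $(C,p,v)$, there are a unique formal parameter $\tau$ with $d\tau(v)=1$ and unique $f,y\in R$ such that
\[
f=\tau^{-k},\qquad y=\tau^{-k-1}+\sum_{j\geq -g}c_j\tau^j,\qquad c_{-1}=c_0=0.
\]
Moreover, $c_k=0$. Replacing $v$ by $\mu v$ multiplies $c_j$ by $\mu^{j+k+1}$.
\end{lemma}

\begin{proof}
By (R1) and (R2), there is an $f\in R$ with a pole of order $k$ whose leading coefficient with respect to $v$ is $1$. It is unique up to an additive constant, and it determines $\tau=f^{-1/k}$. In the same way, there is a $y\in R$ with leading term $\tau^{-k-1}$ and no term in $\tau^{-k}$, unique up to an additive constant.

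If we replace $f$ by $f+b$, the new parameter $\tau'$ satisfies $\tau=\tau'(1-b\tau'^{k})^{-1/k}$. This changes $c_{-1}$ by $-\frac{k+1}{k}b$, and it changes no other coefficient of non-positive index. So $c_{-1}=0$ determines $b$, and then $c_0=0$ determines $y$.

The form $y\,df$ has no pole away from $p$, so its residue $-kc_k$ vanishes. The last assertion follows from the substitution $(\tau,f,y)\mapsto(\mu^{-1}\tau,\mu^kf,\mu^{k+1}y)$.
\end{proof}

The construction is algebraic in families and uses only division by integers. Hence $\Phi$ is a morphism defined over $\mathbb Q$.

\subsection{Finiteness of the fibers}
The next proof is the classical argument with the characteristic series of a family of plane curves; cf.\ \cite[Section 2]{CH}.

\begin{proposition}\label{quasi-finite}
The fibers of $\Phi$ are finite. In particular, $\Phi$ is dominant and generically \'etale.
\end{proposition}

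\begin{proof}
Consider a holomorphic family $(C_s,p_s,v_s)$ over a disc, contained in a fiber of $\Phi$. We must show that it is constant.

On the total space, write $df\wedge dy=ds\wedge\theta$. Here $\theta$ is a relative differential, holomorphic away from the marked section. In the coordinates $(s,\tau)$ near the section,
\[
\theta=k\,\tau^{-k-1}\,\frac{\partial y}{\partial s}\,d\tau.
\]
All $c_j$ with $j\leq 2g+1$ are constant, so $\partial y/\partial s=O(\tau^{2g+2})$. Thus $\theta$ restricts to a holomorphic differential on $C_s$ vanishing to order at least $g$ at $p_s$. As $p_s$ is not a Weierstrass point, $\theta=0$. Hence the whole Laurent series of $y$ is independent of $s$.

The functions $f$ and $y$ have coprime degrees, so they generate the function field of $C_s$. This field is therefore a fixed subfield of $\cc((\tau))$. The embedding determines the point $p_s$ and the vector $v_s$, so the family is constant.

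The last assertion holds because $\dim V=3g-1$ and the characteristic is zero.
\end{proof}

\subsection{Equations of a fiber}
For $a=(a_j)\in S^I$, put
\[
x:=t^{-k},\qquad Y=Y_a(t):=t^{-k-1}+\sum_{j\in I}a_jt^j,
\]
and consider the eight Laurent polynomials
\begin{equation}\label{eight}
\mathcal P_a:=\{x,\ Y,\ x^2,\ xY,\ Y^2,\ x^3,\ x^2Y,\ xY^2\}.
\end{equation}
Their poles have order at most $3k+2=\ell$. We show that their polar parts alone detect the fiber of $\Phi$ over $a$.

\begin{proposition}\label{equations}
Let $t$ be a formal parameter along $p$, let $v=\partial/\partial t|_p$, and let $\tau$ and $c_j$ be attached to $(C,p,v)$ by Lemma \ref{normal form}. The following are equivalent.
\begin{enumerate}
\item[(i)] $\mathcal P_a\subset R+S[[t]]$.
\item[(ii)] $\Phi(C,p,v)=a$, and $t\equiv\tau-\frac{2}{\ell}\,c_{2k}\tau^\ell \pmod{\tau^{\ell+1}}$.
\end{enumerate}
\end{proposition}

\begin{proof}
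Write $O:=S[[t]]$, and denote the coefficient of $t^j$ in a series $\alpha$ by $\alpha_j$. We show that both conditions are equivalent to the following one.
\begin{enumerate}
\item[(iii)] There are elements $f=x+\alpha$ and $y=Y+\beta$ of $R$ with
\[
\alpha\in t^{2k+1}O,\qquad\beta\in t^{2k}O,\qquad\alpha_{2k+1}+2\beta_{2k}=0.
\]
\end{enumerate}

\emph{(i) implies (iii).} Choose $f=x+\alpha$ and $y=Y+\beta$ in $R$ with $\alpha,\beta\in tO$. For every $x^iY^j\in\mathcal P_a$, the difference $\Delta_{ij}:=f^iy^j-x^iY^j$ lies in $R+O$. In each of the six steps below, the preceding steps show that $\Delta_{ij}$ has a pole of order at most $\max(k-1,2)=g$. Then $\Delta_{ij}\in O$ by (R1). The congruences for $\Delta_{ij}$ are modulo $O$.
\begin{enumerate}
\item $\Delta_{20}\equiv 2x\alpha$. Hence $\alpha\in t^kO$.
\item $\Delta_{11}\equiv x\beta+Y\alpha$. Hence $\beta\in-\alpha_kt^{k-1}+t^kO$.
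\item $\Delta_{02}\equiv 2Y\beta$. Hence $\beta\in t^{k+1}O$, and so $\alpha_k=0$.
\item $\Delta_{30}\equiv 3x^2\alpha$. Hence $\alpha\in t^{2k}O$.
\item $\Delta_{21}\equiv x^2\beta+2xY\alpha$. Hence $\beta\in-2\alpha_{2k}t^{2k-1}+t^{2k}O$.
\item $\Delta_{12}\equiv Y^2\alpha+2xY\beta$. The coefficient of $t^{-2}$ is $-3\alpha_{2k}$, so $\alpha_{2k}=0$. The coefficient of $t^{-1}$ is then $\alpha_{2k+1}+2\beta_{2k}$, which must vanish too.
\end{enumerate}

\emph{(iii) implies (i).} If $x^iY^j$ has a pole of order $r$, then $\Delta_{ij}\in t^{3k+1-r}O$. This settles every element of $\mathcal P_a$ except $xY^2$. The polar part of $\Delta_{12}$ is $(\alpha_{2k+1}+2\beta_{2k})t^{-1}=0$.

\emph{(ii) and (iii) are equivalent.} Suppose that $f=x+\alpha$ and $y=Y+\beta$ lie in $R$, with $\alpha\in t^{2k+1}O$ and $\beta\in t^{2k}O$. The parameter $\tau':=f^{-1/k}$ agrees with $t$ modulo $t^\ell$, and $y=Y_a(\tau')+O(\tau'^{2k})$. By uniqueness, $(\tau',f,y)$ is the normal form of $(C,p,v)$. Thus $\Phi(C,p,v)=a$ and $t\equiv\tau\pmod{\tau^\ell}$.

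Conversely, suppose that $\Phi(C,p,v)=a$ and $t=\tau+\varepsilon\tau^\ell+\cdots$. Substituting in \eqref{expansion} gives
\[
f=x+k\varepsilon\,t^{2k+1}+\cdots,\qquad y=Y+\bigl((k+1)\varepsilon+c_{2k}\bigr)t^{2k}+\cdots.
\]
So $\alpha$ and $\beta$ have the required orders, and $\alpha_{2k+1}+2\beta_{2k}=\ell\varepsilon+2c_{2k}$. This vanishes exactly when $\varepsilon=-2c_{2k}/\ell$.
\end{proof}

\section{The space of jets}\label{jets}

\subsection{A weighted compactification}
An \emph{$\ell$-jet} on a stable pointed curve $(C,p)$ is a morphism $\gamma\colon\Spec\cc[t]/(t^{\ell+1})\to C$ centered at $p$. Since $p$ is a smooth point, the jets form a smooth affine bundle over $\cM$. In terms of a local coordinate $z$ along the marked section,
\[
z\circ\gamma=u_1t+\dots+u_\ell t^\ell.
\]
Under a change of coordinate $z'=e_1z+e_2z^2+\cdots$, we have
\begin{equation}\label{transition}
u_i'=e_1u_i+(\text{a polynomial in }u_1,\dots,u_{i-1}\text{ without constant term}).
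\end{equation}
Rescaling $t$ defines an action of $\mathbb G_m$ in which $u_i$ has weight $i$.

\begin{definition}
Adjoin a coordinate $w$ of weight $1$, remove the locus $w=u_1=\dots=u_\ell=0$, and let $\cJ$ be the stack quotient by $\mathbb G_m$. We set $\xi:=c_1(\cO_{\cJ}(1))$.
\end{definition}

The projection $\pi\colon\cJ\to\cM$ is a bundle of weighted projective stacks $\pp(1,1,2,\dots,\ell)$. Thus $\cJ$ is a smooth, proper, irreducible Deligne--Mumford stack of dimension $n$. The open set $w\neq 0$ is the bundle of jets.

The coordinate $w$ is a section of $\cO(1)$. By \eqref{transition}, $u_i$ is a well-defined section of $\cO(i)\otimes\psi^{-1}$ on the locus $u_1=\dots=u_{i-1}=0$. The Jacobian of \eqref{transition} is $e_1^\ell$, so
\begin{equation}\label{canonical}
K_{\cJ}=13\lambda-2\delta+(\ell+1)\psi-\Bigl(1+\frac{\ell(\ell+1)}{2}\Bigr)\xi.
\end{equation}

\begin{lemma}\label{volume}
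The class $\xi$ is nef, and $(\ell\xi)^n\leq D(g)$.
\end{lemma}

\begin{proof}
Given a complete irreducible curve mapping to $\cJ$, take the first of $w,u_1,\dots,u_\ell$ that does not vanish identically on it. This shows that $\xi$ or one of the classes $i\xi-\psi$ has non-negative degree on the curve. As $\psi$ is nef, so is $\xi$.

Cutting successively by $w,u_1,\dots,u_\ell$ leaves the empty set. Hence
\[
\xi\prod_{i=1}^{\ell}(i\xi-\psi)=0.
\]
We also have $\pi_*\xi^j=0$ for $j<\ell$ and $\pi_*\xi^\ell=1/\ell!$. Multiplying the relation by powers of $\xi$ and pushing forward gives
\[
\sum_{j\geq 0}\pi_*\xi^{\ell+j}=\frac{1}{\ell!}\prod_{i=1}^{\ell}\Bigl(1-\frac{\psi}{i}\Bigr)^{-1}.
\]
Every coefficient of the power series $\prod_{i=1}^\ell(1-z/i)^{-1}$ is a partial sum of the coefficients of $\prod_{i=2}^\ell(1-z/i)^{-1}$. It is therefore at most $\prod_{i=2}^\ell(1-1/i)^{-1}=\ell$. By \eqref{WK},
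\[
(\ell\xi)^n\leq\frac{\ell^n}{(\ell-1)!\;24^g\,g!}=D(g).\qedhere
\]
\end{proof}

\subsection{The residue map}
For a local section $\omega$ of $\EE$, write
\[
\gamma^*\omega=\sum_{j=1}^{\ell}b_j(\omega)\,t^{j-1}dt\pmod{t^\ell\,dt}.
\]
The coefficient $b_j(\omega)$ is a polynomial of weight $j$ in $u_1,\dots,u_j$. This makes sense over all of $\cM$, since the marked point is never a node. A Laurent polynomial $P$ with polar part $\sum_{j=1}^\ell p_jt^{-j}$ therefore defines a morphism of bundles on $\cJ$,
\[
\sigma_P\colon\pi^*\EE\longrightarrow\cO(\ell),\qquad\omega\longmapsto\sum_{j=1}^{\ell}p_j\,w^{\ell-j}\,b_j(\omega).
\]

\begin{definition}
For $a\in\bA^{3g-1}$, we set
\[
\sigma_a:=(\sigma_P)_{P\in\mathcal P_a}\colon\pi^*\EE^{\oplus 8}\longrightarrow\cO(\ell).
\]
We let $\cJ^\circ\subset\cJ$ be the open set where $w\neq 0$, $u_1\neq 0$, the curve is smooth, and $p$ is not a Weierstrass point.
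\end{definition}

Setting $w=1$, we see that a point of $\cJ^\circ$ is a pointed curve together with a parameter $t$ modulo $t^{\ell+1}$. Such points have trivial stabilizers. There is a forgetful map
\[
\cJ^\circ\to V,\qquad (C,p,t)\mapsto(C,p,\partial/\partial t|_p).
\]

\begin{corollary}\label{zero scheme}
Let $T\subset\bA^{3g-1}$ be a point or a line, and let $Z_T\subset\cJ^\circ\times T$ be the zero scheme of the family $(\sigma_a)_{a\in T}$. The forgetful map induces a morphism $Z_T\to\Phi^{-1}(T)$ that is bijective on $S$-points for every local Artinian $\cc$-algebra $S$.
\end{corollary}

\begin{proof}
On $\cJ^\circ$, we have $\sigma_P(\omega)=\Res_p(P\omega)$. By (R3), the vanishing of $\sigma_a$ is condition (i) of Proposition \ref{equations}. The equivalent condition (ii) says that $\Phi(C,p,v)=a$, and it prescribes $t$ modulo $t^{\ell+1}$ in terms of $(C,p,v)$.
\end{proof}

\section{Calculation of the degree and the genus}\label{calculation}

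\subsection{The number of points in a fiber}
Fix $a\in\bA^{3g-1}$ with $\Phi^{-1}(a)\neq\emptyset$. By Proposition \ref{quasi-finite} and Corollary \ref{zero scheme}, the zeros of $\sigma_a$ in the open set $\cJ^\circ$ are finite in number and correspond bijectively to the points of $\Phi^{-1}(a)$. Each of them is an irreducible component of the zero scheme of $\sigma_a$, and has trivial stabilizer.

The bundles $\pi^*\EE^{\oplus 8}$ and $\cO(\ell)$ are nef. Lemmas \ref{bezout} and \ref{volume} give
\[
\#\,\Phi^{-1}(a)\leq(\ell\xi)^n\leq D(g).
\]

\subsection{The genus of the preimage of a line}
Let $T\subset\bA^{3g-1}$ be a general line, with affine coordinate $s$. Since $\Phi$ is dominant and generically \'etale, Bertini's theorem shows that $\Phi^{-1}(T)$ is an irreducible, generically reduced curve. Let $q$ be its geometric genus.

Put $X:=\cJ\times\pp^1$, where $\pp^1$ is the closure of $T$, and let $H$ be the pullback of the class of a point of $\pp^1$. The elements of \eqref{eight} are at most quadratic in $s$. So the maps $\sigma_a$, for $a\in T$, extend to a morphism on $X$,
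\[
\pi^*\EE^{\oplus 8}\longrightarrow A:=\cO(\ell)\boxtimes\cO_{\pp^1}(2).
\]
By Corollary \ref{zero scheme}, the closure $\Gamma$ of $Z_T$ is a one-dimensional component of the zero scheme of this morphism. It is birational to $\Phi^{-1}(T)$, and the zero scheme is reduced at its generic point. By Lemmas \ref{bezout} and \ref{volume},
\begin{equation}\label{degree of Gamma}
A\cdot\Gamma\leq(\ell\xi+2H)^{n+1}=2(n+1)(\ell\xi)^n\leq 2(n+1)D(g).
\end{equation}

We next bound $K_X\cdot\Gamma$. The generic point of $\Gamma$ lies in $\cJ^\circ\times T$. Thus $\Gamma$ is contained neither in the boundary, nor in the zero locus of $u_1$, nor in the zero locus of the Wronskian. The Wronskian is a section of $\psi^{g(g+1)/2}\otimes(\det\EE)^{-1}$, so
\[
\delta\cdot\Gamma\geq 0,\qquad\psi\cdot\Gamma\leq\xi\cdot\Gamma,\qquad\lambda\cdot\Gamma\leq\frac{g(g+1)}{2}\,\psi\cdot\Gamma.
\]
As $K_X=K_{\cJ}-2H$, formula \eqref{canonical} yields
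\[
K_X\cdot\Gamma\leq\frac{13g(g+1)-\ell(\ell-1)}{2}\,\xi\cdot\Gamma=(2g^2-7g-10)\,\xi\cdot\Gamma\leq g\ell\,\xi\cdot\Gamma\leq g\,A\cdot\Gamma.
\]
Now apply Lemma \ref{adjunction} with $m=n+1$. Together with \eqref{degree of Gamma}, it gives
\[
2q-2\leq(g+n)\,A\cdot\Gamma\leq 2(7g+3)(6g+4)D(g).
\]
Hence $q\leq G(g)$, and Theorem \ref{fibers} is proved.

\subsection{Proof of Theorem \ref{main}}
The forgetful map $V\to M_g$ is surjective. Lift two general points of $M_g$ to two general points of $V$. Their images under $\Phi$ span a general line $T$. By Theorem \ref{fibers}, the curve $\Phi^{-1}(T)$ is irreducible, has degree at most $D(g)$ over $T$, and has geometric genus at most $G(g)$. Its image in $M_g$ passes through the two given points. Neither the gonality nor the geometric genus increases on passing to the image of a curve. This proves (1).

By Lemma \ref{normal form}, $\Phi$ is equivariant for the rescaling of $v$, and the coordinate $c_j$ has the positive weight $j+k+1$. Hence $\Phi$ induces a dominant rational map from $M_{g,1}$ to a weighted projective space of the same dimension $3g-2$, which is a rational variety. If $(C,p)$ maps to the class of a general $a\in\bA^{3g-1}$, then $\Phi(C,p,v)=a$ for a suitable $v$. So the degree of this rational map is at most $\#\,\Phi^{-1}(a)\leq D(g)$. This proves (2). \qed

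\section{Estimates and applications}

\subsection{The size of the bounds}\label{estimates}
We use $j!\geq\sqrt{2\pi j}\,(j/e)^j$ for $j=\ell$ and $j=g$, together with $\ell^{3g}\leq e^5(3g)^{3g}$ and $\ell\geq 3g$. This gives
\begin{equation}\label{stirling}
D(g)=\frac{\ell^{3g-1}}{24^g\,g!}\cdot\frac{\ell^\ell}{\ell!}\leq\frac{e^{10}}{6\sqrt3\,\pi g^2}\Bigl(\frac{9e^4}{8}\Bigr)^{g}g^{2g}<\frac{675}{g^2}\,(61.43)^g\,g^{2g}.
\end{equation}
For $g\geq 22$, we have $(7g+3)(6g+4)<45g^2$. The inequalities $D(g)<(8g)^{2g}$ and $G(g)<(10g)^{2g}$ follow.

\begin{example}
The coefficient of $z^{2g}$ in \eqref{hurwitz} is at least $24^{-g}$. Stirling's formula and \eqref{stirling} then give
\[
\frac{h(g)}{D(g)}>\frac{1}{25}\Bigl(\frac{g}{e^2}\Bigr)^{3g}\qquad\text{for }g\geq 22.
\]
Already for $g=22$, the ratio exceeds $10^{29}$.
\end{example}

\begin{remark}
By Harer and Zagier \cite{HZ}, the orbifold Euler characteristic of $\mathcal M_{g,1}$ is $\zeta(1-2g)$, whose absolute value is $g^{2g}e^{O(g)}$. So Theorem \ref{main} implies
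\[
\irr(M_{g,1})\leq e^{O(g)}\,|\chi(\mathcal M_{g,1})|.
\]
We do not know whether the true order of growth is smaller.
\end{remark}

\subsection{Curves over number fields}
Lang's conjecture predicts that, for $g\geq 22$, the curves defined over a fixed number field are not dense in $M_g$. Density does hold if we bound only the degree of the field.

\begin{corollary}
For $g\geq 2$, the curves of genus $g$ that are defined, and have a rational point, over a number field of degree at most $D(g)$ are Zariski dense in $M_g$.
\end{corollary}

\begin{proof}
The map $\Phi$ is defined over $\mathbb Q$, dominant, and has finite fibers. Hence the fibers over the points of $\bA^{3g-1}(\mathbb Q)$ have dense union in $V$. Each such fiber is Galois invariant and has at most $D(g)$ geometric points, so its points have degree at most $D(g)$. Since $V$ is a fine moduli space, each of them gives a pointed curve over its residue field.
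\end{proof}

\end{document}
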